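\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{mathrsfs}
\let\mathcal\mathscr

\def\NS{\mathop{\rm NS}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\Supp{\mathop{\rm Supp}\nolimits}
\def\Sp{\mathop{\rm Sp}\nolimits}
\def\SL{\mathop{\rm SL}\nolimits}
\def\ch{\mathop{\rm ch}\nolimits}
\def\vol{\mathop{\rm vol}\nolimits}
\def\rank{\mathop{\rm rank}\nolimits}
\def\P{{\bf P}}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}

\newenvironment{proof}{\trivlist \item[\hskip\labelsep{\sc
Proof.}]\rm}{\hfill$\square$\bigskip\endtrivlist}
\newenvironment{proofof}[1]{\trivlist \item[\hskip\labelsep{\sc
Proof of #1.}]\rm}{\hfill$\square$\bigskip\endtrivlist}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
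\newtheorem{remas}[theo]{Remarks}

\begin{document}

\title{MINIMAL VARIETIES WITH\\ NON-PSEUDOEFFECTIVE\\ SECOND CHERN CLASS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a smooth projective variety of dimension $d$ with nef canonical
bundle. A basic theorem of Miyaoka (\cite{miy}), known as the
pseudoeffectivity of the second Chern class, says that
$$c_2(X)\cdot H_1\cdots H_{d-2}\ge0$$
for all ample divisors $H_1,\dots,H_{d-2}$. For $d\le3$, this means that
$c_2(X)$ is pseudoeffective in the usual sense of the word: it is a limit of
classes of effective cycles. For $d\ge4$, products of ample divisors no longer
suffice to test this property (\cite{delv}), and the question arises whether
$c_2(X)$ still has it.

The case that has been looked at most closely is the variety of lines on a
very general cubic fourfold, whose cones of surfaces were studied by Rempel
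(\cite{rem}) and Ottem (\cite{ott}). Ottem proved, by deforming the complex
structure, that its second Chern class has no effective multiple, hence is not
in the interior of the pseudoeffective cone. This leaves open whether it is on
the boundary or outside, because a limit of effective cycles is only a current.

We answer the question in the negative. We prove in section~\ref{s2} that
{\em for $n\ge2$, the second Chern class of a hyperk\"ahler manifold of
K3$^{[n]}$-type is never pseudoeffective.} This applies in particular to the
variety of lines on any smooth cubic fourfold. It follows from a rigidity
theorem that holds for all known deformation types of hyperk\"ahler manifolds
of dimension at least $4$: {\em every closed strongly positive current in the
class $c_2(X)$ is an effective cycle.}

In section~\ref{s3}, we show that {\em in every even dimension at least $4$,
there are simply connected Calabi--Yau manifolds whose second Chern class is not
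pseudoeffective.}

Both proofs go through the Gauss map of a current, which is the subject of
section~\ref{s1}. The vanishing of an intersection number confines the tangent
spaces of the current to an algebraic subset of a Grassmann bundle, and a large
group of automorphisms then confines the current itself.

All varieties are complex. A class in $H^{2k}(X,\R)$ is {\em effective} if it is
a linear combination with nonnegative real coefficients of classes of
subvarieties, and {\em pseudoeffective} if it is a limit of effective
classes.\footnote{On a projective manifold, numerical and homological equivalence
agree for rational cycles of codimension $2$ (\cite{lie}). Our results are
therefore unchanged if the pseudoeffective cone is defined numerically.}

\section{Tangent spaces of positive currents}\label{s1}

\subsection{Positive currents}

Let $X$ be a compact K\"ahler manifold and let $\rho:G_p(X)\to X$ be the bundle
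of complex $p$-dimensional subspaces of the tangent spaces of $X$. For
$V\in G_p(X)$, let $\xi_V$ be the unit $2p$-vector that defines the complex
orientation of $V$. A finite positive measure $\mu$ on $G_p(X)$ defines a current
$T_\mu$ by
$$\langle T_\mu,\varphi\rangle=\int_{G_p(X)}\varphi(\xi_V)\,d\mu(V).$$
By a {\em positive current of dimension $p$,} we always mean a {\em closed}
current of this form; these are the closed strongly positive currents of
bidimension $(p,p)$ of \cite{dem}, III.1. The current does not determine $\mu$,
and what we say about $\mu$ holds for any choice. A change of metric multiplies
$\mu$ by a positive continuous function and does not affect its support.

The current of integration on a subvariety is positive: take for $\mu$ the image
of the volume measure of its smooth locus by the Gauss map.

\begin{lemm}\label{lim}
A pseudoeffective class is the class of a positive current.
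\end{lemm}

\begin{proof}
If the classes of effective cycles converge, their volumes are bounded, so the
associated measures on the compact space $G_p(X)$ have a weakly convergent
subsequence. If $\mu$ is its limit, $T_\mu$ is closed and has the required class.
\end{proof}

We will use the following standard facts about a positive current $T$ of
dimension $p$ and a closed analytic subset $Y$ of $X$.
\begin{itemize}
\item[(A)] The currents ${\bf 1}_YT$ and $T-{\bf 1}_YT$ are closed, hence are
positive currents (Skoda--El Mir; \cite{dem}, III.2.A).
\item[(B)] If $T$ is supported on $Y$ and $\dim(Y)\le p$, it is a nonnegative
linear combination of the $p$-dimensional components of $Y$ (\cite{dem},
III.2.C).
\item[(C)] If $T$ is supported on $Y$ and $Y$ is smooth, it is the direct image of
a positive current on $Y$ (this follows from the support theorem for flat
currents, \cite{fed}, 4.1.15).
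\end{itemize}
The direct image of a positive current by a morphism is again positive.

\begin{lemm}\label{rank}
Let $T_\mu$ be a positive current of dimension $p$ and class $\alpha$, let
$\pi:X\to\P^N$ be a morphism, let $f$ be the pull-back of the hyperplane class,
and let $\kappa$ be a K\"ahler class. If
$\alpha\cdot f^r\cdot\kappa^{p-r}=0$ for some $r\le p$, we have
$\rank(d\pi\vert_V)<r$ for all $V\in\Supp(\mu)$.
\end{lemm}

\begin{proof}
Let $\theta$ be the Fubini--Study form and let $\omega$ be a K\"ahler form in
$\kappa$. The function $V\mapsto(\pi^*\theta^r\wedge\omega^{p-r})(\xi_V)$ is
continuous, nonnegative, and vanishes exactly when $\rank(d\pi\vert_V)<r$. Its
integral against $\mu$ is zero.
\end{proof}

\subsection{Invariant subsets of Grassmann bundles}

The next proposition is the common step in the proofs of our two theorems. The
automorphisms in it are not assumed to be isometries.

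\begin{prop}\label{par}
Let $X$ be a projective manifold with a Ricci-flat K\"ahler metric and let
$\Gamma$ be a group of automorphisms of $X$ that fixes no nonzero element of
$\NS(X)_\Q$. Any $\Gamma$-invariant closed algebraic subset $W$ of $G_p(X)$ is
the union of two $\Gamma$-invariant closed algebraic subsets $W'$ and $W''$ such
that
\begin{itemize}
\item[\rm (i)] $W'$ is invariant under parallel transport;
\item[\rm (ii)] $\rho(W'')$ has codimension at least $2$ in $X$.
\end{itemize}
\end{prop}

By (i), each fiber $W'_x$ is invariant under the holonomy group at $x$, hence
under its Zariski closure in ${\rm GL}(T_{X,x})$.

\begin{proof}
Let $W'$ be the union of the irreducible components of $W$ that dominate $X$ and
let $W''$ be the union of the others. The sum of the divisorial components of
$\rho(W'')$ is an effective divisor whose class is $\Gamma$-invariant, hence
zero. This proves (ii).

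Let $\cI$ be the ideal of the reduced scheme $W'$ and let $\cO(1)$ be the
Pl\"ucker line bundle on $G_p(X)$. Choose $m>0$ such that
$\rho^*\rho_*\cI(m)\to\cI(m)$ is surjective and set
$$\cF=\rho_*\cI(m)\ \subset\ \cE=\rho_*\cO(m).$$
The vector bundle $\cE$ is a Schur power of $\Omega_X$. It is therefore
Hermite--Einstein of degree $0$, hence polystable (\cite{kob}, Theorem V.8.3).
The quotient $\cE/\cF$ embeds in $\rho_*\cO_{W'}(m)$, which is torsion-free
because all components of $W'$ dominate $X$. Finally, $\cF$ is
$\Gamma$-invariant, so that $c_1(\cF)=0$ in $\NS(X)_\Q$.

Being a saturated subsheaf of degree $0$ in a polystable bundle of degree $0$,
the sheaf $\cF$ is a direct summand of $\cE$. A projector onto $\cF$ is a
holomorphic tensor on $X$, hence is parallel by the Bochner principle. Thus $\cF$
is a parallel subbundle of $\cE$. By our choice of $m$, the fiber $W'_x$ is, for
every $x$, the common zero locus of the elements of the fiber of $\cF$ at $x$.
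This proves (i).
\end{proof}

The hypothesis on $\Gamma$ will be checked as follows.

\begin{lemm}\label{lat}
Let $N$ be a nondegenerate lattice of rank at least $3$ that contains a nonzero
isotropic vector. The isotropic vectors span $N_\Q$, and a subgroup of finite
index of ${\rm O}(N)$ fixes no nonzero element of $N_\Q$.
\end{lemm}

\begin{proof}
Let $e\in N$ be nonzero and isotropic. If $(x,e)\ne0$, the vector
$2(x,e)x-(x,x)e$ is isotropic; this proves the first assertion. Choose $v\in 2N$
orthogonal and not proportional to $e$. The Eichler transvection
$$t_v:x\longmapsto x+(x,e)v-(x,v)e-\tfrac12(v,v)(x,e)e$$
is in ${\rm O}(N)$ and $t_v^k=t_{kv}$. A vector fixed by a subgroup of finite
index is fixed by $t_{kv}$ for some $k>0$, hence is orthogonal to $e$. This holds
for all isotropic $e$, so the vector is zero.
\end{proof}

\section{Hyperk\"ahler manifolds}\label{s2}

A {\em hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold
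$X$ whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$.
We denote its dimension by $2n$, we assume $n\ge2$, and we let $q$ be the
Beauville--Bogomolov form on $H^2(X,\Z)$. We say that $X$ is {\em of known type}
if it is a deformation of the Hilbert scheme of $n$ points on a K3 surface
(K3$^{[n]}$-type), of a generalized Kummer variety, or of one of O'Grady's two
examples.

Call $\alpha\in H^4(X,\R)$ a {\em Fujiki class} if there is a constant $c$ such
that
\begin{equation}\label{fuj}
\alpha\cdot\beta^{2n-2}=c\,q(\beta)^{n-1}\qquad\hbox{for all }\beta\in H^2(X,\R).
\end{equation}
Any class that stays of type $(2,2)$ on all small deformations of $X$ is a Fujiki
class (\cite{huy}, 1.11). This applies to $c_2(X)$, which is moreover nonzero
because a Ricci-flat metric on $X$ is not flat.

\begin{theo}\label{main}
Let $X$ be a hyperk\"ahler manifold of known type. There is a finite, possibly
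empty, set of subvarieties $Z_1,\dots,Z_r$ of codimension $2$ in $X$ such that
any positive current whose class is a Fujiki class is a nonnegative linear
combination of the currents of integration $[Z_1],\dots,[Z_r]$.

In particular, $c_2(X)$ is pseudoeffective only if it is effective.
\end{theo}

We first show that the problem depends only on the deformation type of $X$. We
then solve it on one well-chosen deformation.

\subsection{Twistor deformations}

Each K\"ahler class on $X$ contains a Ricci-flat metric, with holonomy group
$\Sp(n)$. This metric is K\"ahler for a sphere of complex structures
$\lambda=aI+bJ+cK$, where $I$ is the given one; they form a {\em twistor family.}
We denote the K\"ahler forms by $\omega_\lambda$. Up to a scalar,
$\sigma=\omega_J+i\omega_K$.

The argument below is the one by which Verbitsky proved that certain subvarieties
are trianalytic (\cite{v1}). It applies without change to currents.

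\begin{prop}\label{tw}
Let $X$ and $X'$ be deformation equivalent hyperk\"ahler manifolds.
\begin{itemize}
\item[\rm (i)] If the class of a positive current $T_\mu$ on $X$ is a Fujiki
class, $\sigma$ is nondegenerate on each $V\in\Supp(\mu)$.
\item[\rm (ii)] There is an orientation-preserving diffeomorphism $u:X\to X'$,
compatible with the forms $q$, such that for any such current and any
$V\in\Supp(\mu)$, the oriented space $du(V)$ is a complex subspace with its
complex orientation. In particular, $u_*T_\mu$ is a positive current whose class
is a Fujiki class. The inverse $u^{-1}$ has the same property.
\end{itemize}
\end{prop}

\begin{proof}
Set $p=2n-2$ and fix a Ricci-flat K\"ahler metric on $X$. The number
$q(\omega_\lambda)$ is independent of $\lambda$, hence (\ref{fuj}) gives
$$\int\bigl(\omega_I^p(\xi_V)-\omega_\lambda^p(\xi_V)\bigr)\,d\mu(V)=0.$$
We have $\omega_I^p(\xi_V)=p!$. By Wirtinger's inequality,
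$\omega_\lambda^p(\xi_V)\le p!$, with equality if and only if $V$ is
$\lambda$-complex and $\xi_V$ defines its $\lambda$-complex orientation. By
continuity, equality holds for all $V\in\Supp(\mu)$.

In particular, $V$ is stable under $J$. Since $\sigma(v,Jv)\ne0$ for $v\ne0$, this
proves (i). It also proves (ii), with $u$ the identity, when $X$ and $X'$ are two
members of a twistor family. In general, $X$ and $X'$ are joined by a finite
chain of twistor families in which two consecutive families have isomorphic
members (\cite{v2}, Theorem 3.2), and we let $u$ be the composition of the
resulting diffeomorphisms.
\end{proof}

\subsection{Manifolds with many automorphisms}

The following construction is modeled on that of Amerik and Verbitsky in
\cite{av3}.

\begin{lemm}\label{ex}
Any hyperk\"ahler manifold of known type has a projective deformation $X_0$ such
that
\begin{itemize}
\item the group $\Aut(X_0)$ fixes no nonzero element of $\NS(X_0)_\Q$;
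\item there is a nonconstant morphism $\pi:X_0\to\P^N$ for which the pull-back $f$
of the hyperplane class satisfies $q(f)=0$.
\end{itemize}
\end{lemm}

\begin{proof}
Fix a known deformation type, with lattice $\Lambda$. We use the following
results about manifolds $X$ of that type.
\begin{itemize}
\item[(a)] The period map is surjective, and $X$ is projective as soon as $\NS(X)$
contains a class of positive square (\cite{huy}, Theorems 8.1 and 3.11).
\item[(b)] There is a constant $B$ such that, if $\NS(X)$ contains no class $x$
with $-B\le q(x)<0$, the K\"ahler cone of $X$ is the whole positive cone
(\cite{av1}, \cite{av2}).
\item[(c)] The monodromy group has finite index in ${\rm O}(H^2(X,\Z))$
(\cite{v4}, \cite{bl}), and a monodromy operator that preserves the Hodge
structure and the K\"ahler cone is induced by an automorphism (\cite{mar},
Theorem 1.3).
\item[(d)] A nef line bundle whose class is isotropic is semiample (\cite{mat} for
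the two infinite series, \cite{mr} and \cite{mo} for O'Grady's examples).
\end{itemize}

In all cases, $\Lambda$ has rank at least $7$ and has three hyperbolic planes as
orthogonal direct summands. Let $(e_i,f_i)$, for $1\le i\le3$, be their standard
bases, and choose an integer $m>B$. The vectors
$$v_1=e_1+mf_1,\qquad v_2=e_2-mf_2,\qquad v_3=e_3-mf_3$$
span a primitive sublattice $N$ of signature $(1,2)$ on which all values of $q$
are divisible by $2m$, and $v_1+v_2$ is isotropic. By (a), a very general period
orthogonal to $N$ is the period of a projective manifold $X_0$ with
$\NS(X_0)=N$. By (b), its K\"ahler cone is the positive cone. One of the classes
$\pm(v_1+v_2)$ is therefore nef, and (d) provides $\pi$.

The isometries of $N$ that act trivially on its discriminant group extend, by the
identity on $N^\bot$, to Hodge isometries of $H^2(X_0,\Z)$. Those that moreover
preserve the positive cone and are monodromy operators form a subgroup of finite
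index of ${\rm O}(N)$. By (c), they come from automorphisms, and Lemma~\ref{lat}
finishes the proof.
\end{proof}

\begin{proofof}{Theorem \ref{main}}
We begin with the manifold $X_0$ of the lemma. Set $\Gamma=\Aut(X_0)$ and
$p=2n-2$, and consider the $\Gamma$-invariant closed algebraic set
$$W=\{V\in G_p(X_0)\mid
\rank\bigl(d(\pi\circ\gamma)\vert_V\bigr)<n\ \hbox{ for all }\gamma\in\Gamma\}.$$
Let $\kappa$ be a K\"ahler class. For any $\gamma\in\Gamma$, the polynomial
$s\mapsto q(s\gamma^*f+\kappa)$ has degree exactly $1$. Since $\beta^{2n}$ is a
positive multiple of $q(\beta)^n$, we get $f^n\cdot\kappa^n\ne0$, so that $d\pi$
has rank at least $n$ at some point. As $n\le p$, this implies $W\ne G_p(X_0)$.

Write $W=W'\cup W''$ as in Proposition~\ref{par} and set $Y=\rho(W'')$. The
Zariski closure of the holonomy group at $x$ is the symplectic group of
$(T_{X_0,x},\sigma)$. By Witt's theorem, it acts transitively on the dense set of
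$p$-dimensional subspaces on which $\sigma$ is nondegenerate. If $W'$ contained
one such subspace, it would contain a whole fiber of $\rho$, hence all of
$G_p(X_0)$ by parallel transport. Therefore, {\em $\sigma$ is degenerate on every
element of $W'$.}

Let now $T_\mu$ be a positive current on $X_0$ whose class $\alpha$ is a Fujiki
class. By (\ref{fuj}), the polynomial
$s\mapsto\alpha\cdot(s\gamma^*f+\kappa)^{2n-2}$ has degree at most $n-1$, hence
$$\alpha\cdot(\gamma^*f)^n\cdot\kappa^{n-2}=0\qquad\hbox{for all }\gamma\in\Gamma.$$
Lemma~\ref{rank} gives $\Supp(\mu)\subset W$. By Proposition~\ref{tw}(i), this
support does not meet $W'$, so $T_\mu$ is supported on $Y$. Since $Y$ has
codimension at least $2$, we obtain from (B)
$$T_\mu=\sum_ja_j[Y_j],\qquad a_j\ge0,$$
where the $Y_j$ are the components of $Y$ of codimension $2$. This proves the
theorem for $X_0$.

For arbitrary $X$, let $u:X\to X_0$ be as in Proposition~\ref{tw}(ii). If $T$ is a
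positive current on $X$ whose class is a Fujiki class, we have
$u_*T=\sum a_j[Y_j]$. Apply Proposition~\ref{tw}(ii) to $u^{-1}$ and to the
measure defined by the Gauss maps of the $Y_j$. It shows that when $a_j>0$, the
closed rectifiable current $u^{-1}_*[Y_j]$ is positive. By King's theorem
(\cite{king}), it is an effective analytic cycle on $X$. We take for
$Z_1,\dots,Z_r$ the components of those of the finitely many currents
$u^{-1}_*[Y_j]$ that are effective analytic cycles.

The last assertion of the theorem follows from Lemma~\ref{lim}.
\end{proofof}

\subsection{The second Chern class}

\begin{coro}\label{k3n}
On a hyperk\"ahler manifold $X$ of K3$^{\,[n]}$-type, with $n\ge2$, no nonzero
Fujiki class is the class of a positive current. In particular, $c_2(X)$ is not
pseudoeffective.
\end{coro}

\begin{proof}
By \cite{v3}, a very general deformation $X'$ of $X$ contains no proper
subvarieties of positive dimension. If $T$ is a positive current on $X$ whose
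class is a Fujiki class, and $u:X\to X'$ is as in Proposition~\ref{tw}(ii),
Theorem~\ref{main} applied to $X'$ gives $u_*T=0$.
\end{proof}

\begin{remas}\upshape
(1) Let $X$ be the variety of lines on a smooth cubic fourfold, let $g$ be the
Pl\"ucker class, and let $c$ be the second Chern class of the tautological bundle
of rank $2$. The class $c$ is effective and $c_2(X)=5g^2-8c$. Since the
pseudoeffective cone is closed, there is an $\varepsilon>0$ such that $g^2-tc$ is
not pseudoeffective for any $t\ge\frac85-\varepsilon$. Thus $c_2(X)$ does not span
a boundary ray of that cone.

(2) Both cases in Theorem~\ref{main} occur. On a generalized Kummer fourfold,
$3c_2(X)$ is the sum of the classes of $81$ K3 surfaces (\cite{ht}). For the other
known types, the theorem reduces the pseudoeffectivity of $c_2(X)$ to a question
about subvarieties of a very general deformation, which we do not pursue.

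(3) By duality, a projective manifold of K3$^{[n]}$-type carries a class of
dimension $2$ that is nonnegative on all subvarieties of codimension $2$ and
negative on $c_2(X)$. Miyaoka's inequality therefore does not extend from products
of ample divisors to nef classes.

(4) Let $X$ be a projective fourfold of K3$^{[2]}$-type, let $A$ be an abelian
variety of dimension $d-4$, and let $H$ be the pull-back to $X\times A$ of a very
ample class on $A$. The direct image of $c_2(X\times A)\cdot H^{d-4}$ on $X$ is a
positive multiple of $c_2(X)$, so $c_2(X\times A)$ is not pseudoeffective. Hence
the second Chern class is pseudoeffective for all smooth projective $d$-folds with
nef canonical bundle if and only if $d\le3$.
\end{remas}

\section{Calabi--Yau manifolds}\label{s3}

Let $R$ be an Enriques surface and let $n\ge2$. Oguiso and Schr\"oer proved
(\cite{os}) that the Hilbert scheme $R^{[n]}$ has fundamental group of order $2$
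and that its universal cover is a Calabi--Yau manifold in the strict sense: its
canonical bundle is trivial and it has no nonzero holomorphic $j$-forms for
$0<j<2n$.

\begin{theo}\label{cy}
If $R$ is a very general Enriques surface and $n\ge2$, the second Chern class of
the universal cover of $R^{[n]}$ is not pseudoeffective.
\end{theo}

Taking direct images, we see that it is enough to prove that $c_2(R^{[n]})$ is not
pseudoeffective.

Write $R=S/\iota$, where $S$ is a K3 surface. We need the following classical
properties of $S$ (\cite{bhpv}, Chapter VIII; \cite{hk3}, Chapters 2, 8, and 15).
The lattice $\NS(S)$ is $U(2)\oplus E_8(-2)$. The involution $\iota$ acts as $1$
on it and as $-1$ on the transcendental lattice, whose only Hodge isometries are
$\pm1$ because $R$ is very general. Since $\Aut(S)$ acts faithfully on
$H^2(S,\Z)$, {\em the only automorphisms that act trivially on $\NS(S)$ are the
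identity and $\iota$.} There are no classes of square $-2$ in $\NS(S)$. It follows
that each primitive isotropic class is, up to sign, the class of a fiber of an
elliptic fibration, and that the image of $\Aut(S)$ in ${\rm O}(\NS(S))$ has
finite index. By Lemma~\ref{lat}, {\em a subgroup of finite index of $\Aut(S)$
fixes no nonzero class in $\NS(S)$, hence leaves no curve invariant.}

\subsection{Currents on the square of a K3 surface}

Let $p_1$ and $p_2$ be the projections of $S\times S$, let $F_1$ and $F_2$ be the
classes of their fibers, let $\Delta$ be the diagonal, and let $\Delta_\iota$ be
the graph of $\iota$. The classes $F_1$, $F_2$, $\Delta$, $\Delta_\iota$ are
linearly independent, as one sees from their action on $H^*(S,\R)$. The next
proposition is in the spirit of the rigidity results for diagonals of K3 surfaces
obtained by Lehmann and Ottem (\cite{lo}).

\begin{prop}\label{sq}
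Let $\Theta$ be a positive current of dimension $2$ on $S\times S$ whose class is
orthogonal to $p_1^*f\cdot p_2^*f$ for all isotropic $f\in\NS(S)$. There are
nonnegative numbers $a$ and $a'$ and finite positive measures $\nu_1$ and $\nu_2$
on $S$ such that
$$\Theta=a[\Delta]+a'[\Delta_\iota]+\int_S[\{x\}\times S]\,d\nu_1(x)
+\int_S[S\times\{y\}]\,d\nu_2(y).$$
\end{prop}

\begin{proof}
Write $\Theta=T_\mu$. The group $\Gamma=\Aut(S)$, acting diagonally, fixes no
nonzero element of $\NS(S\times S)=\NS(S)^{\oplus2}$. Let
$W\subset G_2(S\times S)$ be the $\Gamma$-invariant closed algebraic set of planes
on which $d(\pi\times\pi)$ has rank at most $1$ for all elliptic fibrations
$\pi:S\to\P^1$. If $f$ is the class of a fiber of $\pi$, we have
$(p_1^*f+p_2^*f)^2=2p_1^*f\cdot p_2^*f$, hence $\Supp(\mu)\subset W$ by
Lemma~\ref{rank}.

Apply Proposition~\ref{par} with a product of Ricci-flat metrics and set
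$Y=\rho(W'')$. The Zariski closure of the holonomy group at $(x,y)$ is
$\SL(T_{S,x})\times\SL(T_{S,y})$. Assume that some elliptic fibration is smooth at
$x$ and $y$. There are then nonzero linear forms $\ell_1$ on $T_{S,x}$ and
$\ell_2$ on $T_{S,y}$ such that $\ell_1\wedge\ell_2$ vanishes on all planes $V$ in
$W'_{(x,y)}$. By invariance, the same holds for all $\ell_1$ and $\ell_2$. The
decomposable bivector that defines $V$ therefore lies in
$\wedge^2T_{S,x}\oplus\wedge^2T_{S,y}$, and $V$ is either $T_{S,x}$ or $T_{S,y}$.
By parallel transport, this conclusion holds at all points of $S\times S$.

The closed current $\Theta'=\Theta-{\bf 1}_Y\Theta$ is thus defined by a measure
carried by the horizontal and the vertical planes, that is, by two measures
$\mu_h$ and $\mu_v$ on $S\times S$. Let $\eta$ be a smooth $3$-form and $\chi$ a
smooth function on $S$, and let $\vol$ be the volume form of $S$. The exact form
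$d(p_2^*\chi\cdot p_1^*\eta)$ vanishes on vertical planes, hence
$$\int_{S\times S}\chi(y)\,\frac{d\eta}{\vol}(x)\,d\mu_h(x,y)=0.$$
Every smooth function with mean zero on $S$ is of the form $d\eta/\vol$, so
$\mu_h$ is the product of $\vol$ with a measure on the second factor. The same
argument applies to $\mu_v$, and $\Theta'$ is an integral of fibers of $p_1$ and
$p_2$.

By (A) and (B), the current ${\bf 1}_Y\Theta$ is a nonnegative combination of
$2$-dimensional components of $Y$. Let $C$ be one that occurs with a positive
coefficient. It is invariant under a subgroup $\Gamma'$ of finite index of
$\Gamma$, so neither of its projections is a curve. If one of them is a point, $C$
is a fiber. Otherwise, both projections $C\to S$ are generically finite. For each
of them, the branch divisor of the normalization of $S$ in the function field of
$C$ is $\Gamma'$-invariant, hence empty. By purity of the branch locus, and
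because $S$ is simply connected, both projections are birational. Since $S$ is a
K3 surface, $C$ is the graph of an automorphism $h$.

Let $f$ be the class of a fiber of an elliptic fibration. All positive currents
are nonnegative on $p_1^*f\cdot p_2^*f$, hence
$f\cdot h^*f=C\cdot p_1^*f\cdot p_2^*f=0$. By the Hodge index theorem, the
primitive nef isotropic classes $f$ and $h^*f$ are equal. These classes span
$\NS(S)_\Q$ (Lemma~\ref{lat}), so $h$ is the identity or $\iota$.
\end{proof}

\subsection{Fourfolds}

Let $b:Z\to S\times S$ be the blow-up of the disjoint surfaces $\Delta$ and
$\Delta_\iota$, let $i:E\hookrightarrow Z$ be the exceptional divisor, and set
$\zeta=-E\vert_E$. Each of the two components of $E$ is isomorphic to the bundle
$\P(\Omega_S)$ of lines in $T_S$, and $\zeta$ restricts to the class of
$\cO_{\P(\Omega_S)}(1)$.

\begin{prop}\label{bl}
For all real numbers $a_1$ and $a_2$, the class
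$$a_1b^*F_1+a_2b^*F_2-E^2$$
is not pseudoeffective on $Z$.
\end{prop}

\begin{proof}
Assume that it is the class of a positive current $T$. Since $-E^2=i_*\zeta$, the
current $b_*T$ has class $a_1F_1+a_2F_2+\Delta+\Delta_\iota$. For $f\in\NS(S)$, the
product of this class with $p_1^*f\cdot p_2^*f$ is $2f^2$, so
Proposition~\ref{sq} applies. Comparing classes, we see that the measures $\nu_1$
and $\nu_2$ have masses $a_1$ and $a_2$.

The currents $T-{\bf 1}_ET$ and
$$\int_S[(p_1\circ b)^{-1}(x)]\,d\nu_1(x)+\int_S[(p_2\circ b)^{-1}(y)]\,d\nu_2(y)$$
agree outside $E$. Neither has mass on $E$, because each fiber of $p_j\circ b$ is
the blow-up of $S$ at two points and meets $E$ along curves. They are therefore
equal, and their class is $a_1b^*F_1+a_2b^*F_2$. It follows that ${\bf 1}_ET$ has
class $i_*\zeta$.

By (A) and (C), the current ${\bf 1}_ET$ is the direct image of a positive current
on $E$. The map $i_*:H^2(E,\R)\to H^4(Z,\R)$ is injective. Indeed, since $\Delta$
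and $\Delta_\iota$ are linearly independent, a class in its kernel has degree $0$
on the fibers of $b\vert_E$, hence comes from $H^2(\Delta\sqcup\Delta_\iota,\R)$,
which injects into $H^4(Z,\R)$ by the blow-up formula. Thus $\zeta$ is the class of
a positive current, and $\cO_{\P(\Omega_S)}(1)$ is pseudoeffective. By a theorem of
Nakayama, this holds for no projective K3 surface (\cite{nak}, Theorem IV.4.15;
see also \cite{bdpp}, \S7).
\end{proof}

\begin{proofof}{Theorem \ref{cy} for $n=2$}
The variety $Z$ is an \'etale cover of the blow-up of the diagonal in $R\times R$.
We get a finite flat morphism $\varphi_2:Z\to R^{[2]}$, simply ramified along $E$,
and exact sequences
$$0\to\varphi_2^*\Omega_{R^{[2]}}\to\Omega_Z\to\cO_E(-E)\to0,$$
$$0\to b^*\Omega_{S\times S}\to\Omega_Z\to
i_*\Omega_{E/(\Delta\sqcup\Delta_\iota)}\to0.$$
The line bundle $\Omega_{E/(\Delta\sqcup\Delta_\iota)}$ has class $2E\vert_E$, so
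the two cokernels have $\ch_2$ equal to $-\frac32E^2$ and $\frac32E^2$
respectively. The real first Chern classes of $R^{[2]}$ and $S\times S$ vanish,
hence $c_2=-\ch_2$ for both, and
\begin{equation}\label{c2}
\varphi_2^*c_2(R^{[2]})=24\,b^*(F_1+F_2)-3E^2.
\end{equation}
Flat pull-backs preserve pseudoeffectivity, so Proposition~\ref{bl} shows that
$c_2(R^{[2]})$ is not pseudoeffective.
\end{proofof}

\subsection{Higher dimensions}

We reduce to the case $n=2$ by fixing $n-2$ points. This changes the coefficients
of $b^*F_1$ and $b^*F_2$ in (\ref{c2}), which Proposition~\ref{bl} allows.

\begin{proofof}{Theorem \ref{cy} for $n>2$}
Set $P=Z\times S^{n-2}$. Let $U\subset P$ be the open set of points
$(z,s_1,\dots,s_{n-2})$ such that the images of the $s_j$ in $R$ are distinct and
are not in the support of $\varphi_2(z)$. Adding these points to $\varphi_2(z)$
defines a quasi-finite morphism $\varphi:U\to R^{[n]}$. It is the composition of
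$\varphi_2\times{\rm Id}$ with an \'etale morphism from an open subset of
$R^{[2]}\times S^{n-2}$.

Assume that $c_2(R^{[n]})$ is pseudoeffective. By Lemma~\ref{pull} below, there is
a pseudoeffective class $\alpha$ on $P$ that restricts to $\varphi^*c_2(R^{[n]})$ on
$U$. Let $s$ be a very general point of $S^{n-2}$. The fiber $Z\times\{s\}$ meets
properly all members of a sequence of effective cycles whose classes converge to
$\alpha$, so the restriction $\alpha_s$ of $\alpha$ to that fiber is
pseudoeffective.

On $U_s=U\cap(Z\times\{s\})$, the bundle $\varphi^*\Omega_{R^{[n]}}$ is the direct
sum of $\varphi_2^*\Omega_{R^{[2]}}$ and a trivial bundle. Hence $\alpha_s$ and the
class (\ref{c2}) agree on $U_s$. The complement of $U_s$ in $Z$ is a finite union of
fibers of $p_1\circ b$ and $p_2\circ b$, so the kernel of
$H^4(Z,\R)\to H^4(U_s,\R)$ is spanned by $b^*F_1$ and $b^*F_2$. The class
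$\frac13\alpha_s$ then contradicts Proposition~\ref{bl}.
\end{proofof}

It remains to prove the following standard fact.

\begin{lemm}\label{pull}
Let $P$ and $X$ be projective manifolds of the same dimension, let $U$ be a dense
Zariski open subset of $P$, and let $\varphi:U\to X$ be a quasi-finite morphism.
For any pseudoeffective class $\beta$ on $X$, there is a pseudoeffective class on
$P$ whose restriction to $U$ is $\varphi^*\beta$.
\end{lemm}

\begin{proof}
The morphism $\varphi$ is flat. Let $P'\subset P\times X$ be the closure of its
graph, with projections $u:P'\to P$ and $v:P'\to X$; we view $U$ as an open subset
of $P'$. Let $A$ and $H$ be ample divisors on $P'$ and $X$. By Zariski's main
theorem, the map $v^*v_*\cO_{P'}(-A)\to\cO_{P'}(-A)$ is surjective on $U$. For some
$k>0$, the linear system $|kv^*H-A|$ therefore has no base points on $U$.

Let $C$ be an effective cycle of dimension $p$ on $X$ and let $C'$ be the closure
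of $\varphi^*C$ in $P'$. Each component of $C'$ meets $U$, hence
$(kv^*H-A)\cdot A^j\cdot(kv^*H)^{p-1-j}\cdot C'\ge0$ for $0\le j<p$. Adding these
inequalities, we get
$$A^p\cdot C'\le(kv^*H)^p\cdot C'\le k^p\deg(v)\,H^p\cdot C.$$
If the classes of effective cycles $C_m$ converge to $\beta$, the effective cycles
$u_*C'_m$ thus have bounded degree, and a subsequence of their classes converges.
The limit has the required properties.
\end{proof}

All our examples depend on isotropic classes and on infinite groups of
automorphisms. The method says nothing about varieties of general type, and we do
not know whether $c_2(X)$ is pseudoeffective when $K_X$ is ample.

\end{document}
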